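# Automatic Dualisability in Orbifold Tensor Categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weis proved that smooth families in an orbifold tensor category have duals, provided the unit is simple and every object has duals. We remove these hypotheses. In any orbifold tensor category, a family that is dualisable at one point is dualisable near that point, and a limit of dualisable objects is dualisable exactly when the duals stay in a compact set. We deduce that every tensor structure over a compact connected effective orbifold is orbifusion. Finally, we show that every orbifusion category is a category of bimodules over a finite group algebra in a manifusion category.

## Introduction

An orbifold tensor category, as defined by Weis [Wei22], is a semisimple $\mathbb C$-linear monoidal category whose simple objects move in an orbifold $\mathcal M$. Formally, it is a monoidal structure on the stack of families of twisted skyscraper sheaves on $\mathcal M$. Examples include vector spaces graded by a Lie group [FHLT10] or by a smooth monoid, and unitary representations of virtually abelian groups. Other frameworks for continuously many simple objects are developed in [Mar25, SY25].

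The category is called *orbifusion* if its unit $\mathbf 1$ is simple and all its objects have left and right duals. It is *manifusion* if, in addition, $\mathcal M$ can be taken to be a manifold. The main theorem of [Wei22] (Theorem 5.0.7 there) states that every family in an orbifusion category is dualisable. Its proof is given for effective $\mathcal M$. We know of no later strengthening.

That theorem categorifies the smoothness of inversion in a group with smooth multiplication. For monoids, more is true.

**Theorem** ([MS59], [Wal53]). *In a topological monoid whose underlying space is a manifold, the invertible elements form an open set. If the manifold is closed and connected, the monoid is a group.*

We prove that both statements hold for orbifold tensor categories. The first needs no hypothesis on the unit, on the orbifold, or on objects outside the family in question (Theorem 3.1.2).

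**Theorem A.** *Let $S$ be a family over a manifold $U$ in any orbifold tensor category. The set of $u\in U$ at which $S(u)$ has a left dual is open, and the restriction of $S$ to this set has a left dual.*

The second describes the boundary of this open set (Theorems 3.2.1 and 3.3.2, Corollary 3.3.3).

**Theorem B.** *Let $S$ be a family over $U$ in any orbifold tensor category.*

1. *Suppose $u_n\to u$ and each $S(u_n)$ has a left dual. Then $S(u)$ has a left dual if and only if these duals are all supported in one compact subset of $|\mathcal M|$.*
2. *Suppose $U$ is connected and the components of $\mathcal M$ meeting $\operatorname{supp}\mathbf 1$ are compact. If one member of $S$ has a left dual, then so does $S$.*
3. *If $\mathcal M$ is compact, connected and effective, the category is orbifusion.*

The same statements hold for right duals. Part 3 produces duals for all objects from the geometry of $\mathcal M$ alone, and none of its three hypotheses can be dropped (Example 3.3.4).

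Our methods also reduce orbifusion categories to manifusion categories (Theorem 4.3.1, Corollary 4.3.2).

**Theorem C.** *Every orbifusion category is equivalent to the tensor stack of $\mathbb C[\Gamma]$-bimodules in a manifusion category $\underline{\mathbf D}$, for a finite group $\Gamma$ and a fully faithful monoidal functor $\mathbf{Vec}[\Gamma]\to\mathbf D$. If $\mathcal M$ is compact, connected and effective, the simple objects of $\mathbf D$ are invertible and form a compact Lie group.*

This extends the result of [Wei22, §4.1] that an effective orbifusion category is manifusion when its unit has trivial stabiliser.

From [Wei22] we take the tautological family $A$ around the unit, the local multiplication read off from $A\otimes A$, and the use of the Implicit Function Theorem to find a candidate dual of $A$. There, the local multiplication is derived from the assumed duals. Our main new step is a multiplicity count (Proposition 2.1.1) which obtains it from the unit axiom alone. Non-effective orbifolds are handled by a local form of the gerbe duality of [TT14, STT13].

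Section 1 introduces a semisimple category of germs of families. In Section 2 we show that families near the unit are always dualisable. Theorems A and B are proved in Section 3, and Theorem C in Section 4.

## 1 Germs of Families

### 1.1 Conventions

We fix an orbifold tensor category $\underline{\mathbf C}\simeq\mathbf{Sky}^{\mathcal G}_{\mathcal M}$. We write $\mathbf C^U$ for the category of families over $U$, and $\mathbf C$ for the category over a point. Each $\mathbf C^U$ is monoidal, with $C^\infty(U)$-bilinear tensor product. Pullback functors are monoidal, and families and their morphisms glue.

We suppress associators and unitors, and identify objects of $\mathbf C$ with constant families. We write $S\boxtimes T=p_1^*S\otimes p_2^*T$ for the external product. The notation $S\subset T$ means that $S$ is a direct summand of $T$.

A left dual $X^\vee$ comes with maps $\mathrm{ev}:X^\vee\otimes X\to\mathbf 1$ and $\mathrm{coev}:\mathbf 1\to X\otimes X^\vee$. These give
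$$\mathrm{Hom}(Y\otimes X,Z)\cong\mathrm{Hom}(Y,Z\otimes X^\vee),\qquad \mathrm{Hom}(X^\vee\otimes Y,Z)\cong\mathrm{Hom}(Y,X\otimes Z).$$
*Dualisable* means having both a left and a right dual. Reversing the tensor product turns each statement about left duals into one about right duals. We will use the following standard criterion.

**Lemma 1.1.1.** *In a monoidal category in which idempotents split, let $c:\mathbf 1\to S\otimes T$ and $d:T\otimes S\to\mathbf 1$ be such that $z=(\mathrm{id}\otimes d)(c\otimes\mathrm{id})\in\mathrm{End}(S)$ is invertible. Then a summand of $T$ is a left dual of $S$, with evaluation the restriction of $d$.*

*Proof.* Replacing $c$ by $(z^{-1}\otimes\mathrm{id})c$, we may assume $z=\mathrm{id}$. Then $(d\otimes\mathrm{id})(\mathrm{id}\otimes c)$ is an idempotent on $T$, and both snake equations hold on its image. ∎

Idempotents split in $\mathbf C^U$ (Lemma 1.2.2 below). Left dualisable families are therefore closed under summands, as well as under sums, tensor products and pullbacks.

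### 1.2 Charts

**Definition 1.2.1.** A *chart* $(V,\Gamma,\theta)$ consists of an open Euclidean ball $V$ with centre $0$, a finite group $\Gamma$ acting orthogonally on $V$, and a $2$-cocycle $\theta$ on $\Gamma$. It is *effective* if the action is faithful. Put $\Lambda=C^\infty(V)\rtimes_\theta\Gamma$.

A *$U$-family in the chart* is a complex vector bundle over $U$ on which $\Lambda$ acts by bundle maps, and which locally has a frame $(e_i)$ with
$$h\cdot e_i=(h\circ f_i)\,e_i\qquad(h\in C^\infty(V))\tag{1}$$
for some smooth maps $f_i$ into $V$. Morphisms are $\Lambda$-linear bundle maps.

This is the local description of $\mathbf{Sky}^{\mathcal G}_{\mathcal M}$ from [Wei22, §§1.4–1.6, 2.2], with sheaves on $V\times U$ replaced by their pushforwards to $U$. Each point of $\mathcal M$ is the centre of a chart, and the families supported in $[V/\Gamma]$ are those just defined. Near $u$, any family $S$ is a finite direct sum of families in small disjoint charts centred at the points of $\operatorname{supp}S(u)$. There are no non-zero morphisms between families with disjoint supports.

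In particular, morphisms are determined by their values at points. A family over a connected base is zero if one member is zero. The members of a family over a compact set are all supported in one compact subset of $|\mathcal M|$.

Let $S$ be a family in a chart, and let $f$ be a germ at $u$ of a smooth map $U\to V$. We write $S_f\subseteq S(u)$ for the span of those $e_i(u)$ for which $f_i$ has germ $f$. We call $f$ a *branch* of $S$ at $u$ if $S_f\neq0$.

**Lemma 1.2.2.** *The grading $S(u)=\bigoplus_fS_f$ is independent of the frame and satisfies $\gamma S_f=S_{\gamma f}$. A $\Gamma$-equivariant map $S(u)\to T(u)$ extends to a morphism of families near $u$ if and only if it preserves the gradings. Idempotents of families split.*

*Proof.* Take frames for $S$ and $T$, with maps $f_i$ and $g_j$. By (1), the matrix entry $\varphi_{ji}$ of a $C^\infty(V)$-linear bundle map vanishes wherever $f_i\ne g_j$. So $\varphi_{ji}(u)\neq0$ forces $f_i=g_j$ near $u$, and $\varphi(u)$ preserves the gradings. Applied to the identity, this shows independence of the frame. The frame $(\gamma e_i)$ satisfies (1) for the maps $\gamma f_i$, so $\gamma S_f=S_{\gamma f}$.

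Conversely, a graded equivariant map extends as a constant matrix, which is $C^\infty(V)$-linear near $u$. Averaging over $\Gamma$ makes it $\Lambda$-linear without changing its value at $u$.

Finally, let $p$ be an idempotent. A constant change of frame within each degree makes $p(u)$ diagonal. The sections $pe_i$ that are non-zero at $u$ then form a local frame of $\operatorname{im}p$ satisfying (1). ∎

The next lemma is Clifford theory; compare [TT14, STT13].

**Lemma 1.2.3.** *The stack of families in a chart is a finite direct sum of stacks of families in effective charts with the same ball.*

*Proof.* Let $K$ be the kernel of the action. The semisimple algebra $\mathbb C^\theta[K]$ commutes with $C^\infty(V)$, and $\Gamma$ permutes its simple factors. Each orbit gives a central idempotent of $\Lambda$, and the stack splits accordingly.

Fix a simple factor with stabiliser $\Gamma'$, and a minimal idempotent $p$ in it. The space $p\,\mathbb C^\theta[\gamma K]\,p$ is one-dimensional if $\gamma\in\Gamma'$ and zero otherwise. Hence $p\Lambda p\cong C^\infty(V)\rtimes_{\theta'}(\Gamma'/K)$ for some $\theta'$.

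The idempotent $p$ generates the corresponding summand of $\Lambda$ as an ideal, so $E\mapsto pE$ is a Morita equivalence on that summand. As a $C^\infty(V)$-module, $pE$ is a summand of $E$, and $E$ is a sum of $\Gamma$-translates of $pE$. By Lemma 1.2.2, condition (1) is preserved in both directions. ∎

We fix such a decomposition at every point of $\mathcal M$. **From now on, a chart means one of these effective summands**, and we shrink its ball freely. Every simple object lies at the centre of exactly one chart. Near $u$, every family is a finite direct sum of non-zero families in distinct charts, whose members at $u$ lie at the centres. We call this its *local decomposition*.

### 1.3 The Category of Germs

**Definition 1.3.1.** The objects of $\mathbf C_{U,u}$ are the germs at $u$ of $U$-families. A morphism $S\to T$ in $\mathbf C_{U,u}$ is a morphism $S(u)\to T(u)$ in $\mathbf C$ that extends to a morphism of families near $u$.

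This category is monoidal. Pullback along a pointed map is a monoidal functor which leaves the underlying morphisms of $\mathbf C$ unchanged. We therefore use the same symbol for a morphism and its pullbacks. The branches of $k^*S$ are the germs $f\circ k$, where $f$ is a branch of $S$.

The *tautological family* $B$ of a chart is the trivial bundle over $V$ with fibre the regular representation $\mathbb C^\theta[\Gamma]$, where $h\cdot\delta_\gamma=(h\circ\gamma)\delta_\gamma$ on the standard basis. We put $\operatorname{Ind}f=f^*B$.

**Lemma 1.3.2.**

1. *$\mathbf C_{U,u}$ is semisimple. Its isomorphisms and direct sum decompositions lift to families near $u$.*
2. *$\mathrm{Hom}(\operatorname{Ind}f,S)=S_f$. In particular, a simple germ with branch $f$ is a summand of $\operatorname{Ind}f$.*
3. *$\mathrm{Hom}(\operatorname{Ind}f,\operatorname{Ind}g)=0$ unless $f\in\Gamma g$. If $f$ is a submersion, then $\operatorname{Ind}f$ is simple. In particular, $B$ is simple at every point of $V$.*

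*Proof.* A morphism that is invertible at $u$ is invertible nearby. If $\varphi(u)$ is idempotent, then
$$\frac1{2\pi i}\oint_{|\zeta-1|=1/2}(\zeta-\varphi)^{-1}\,d\zeta$$
is an idempotent near $u$ with value $\varphi(u)$. By Lemma 1.2.2, the germs in a chart thus form a full subcategory, closed under summands, of the semisimple category of finite-dimensional $\theta$-twisted representations graded by germs of maps. With the local decomposition, this proves the first claim.

For the second, evaluate a morphism on $\delta_1$. The third follows from the second: if $f$ is a submersion and $\gamma f=f$, then $\gamma$ fixes an open set, so $\gamma=1$. ∎

## 2 Structure near the Unit

In this section we assume nothing about the existence of duals.

The algebra $\mathrm{End}(\mathbf 1)$ is commutative and semisimple, and its product agrees with $\otimes$. Hence $\mathbf 1=\bigoplus_kI_k$, where the $I_k$ are pairwise non-isomorphic simple objects, $I_k\otimes I_k=I_k$, and $I_k\otimes I_l=0$ for $k\ne l$.

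Fix one of them, $I$. Let $(V,\Gamma,\theta)$ be the chart centred at $I$, let $A$ be its tautological family, and put $O=A(0)$. The germ $A$ is simple, so only one of its summands $I_k\otimes A\otimes I_l$ is non-zero. Since $I\subset O$, it is $I\otimes A\otimes I$. We may therefore use $I$ as the unit when computing with $A$.

### 2.1 The Local Multiplication

Put $H=\mathrm{End}(O)$, and let $t_\gamma\in H$ be right multiplication by $\delta_\gamma^{-1}$. The $t_\gamma$ form a basis of $H$. Viewed as a constant matrix, $t_\gamma$ is an isomorphism of families $A\to\gamma^*A$.

Call a germ $(V^n,0)\to(V,0)$ *normalised* if it restricts to the identity on each of the $n$ axes $0\times\dots\times V\times\dots\times0$.

**Proposition 2.1.1.** *The representation $I$ is one-dimensional. For each $n\geq2$, the germ $A^{\boxtimes n}$ has exactly one normalised branch in the chart of $I$, and the corresponding graded piece is one-dimensional.*

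*Proof.* Let $E=\bigoplus_fE_f$ be the fibre at $0$ of the summand of $A^{\boxtimes n}$ in the chart of $I$. The algebra $H^{\otimes n}$ acts on $O^{\otimes n}$, and hence on $E$. By Lemma 1.2.2,
$$(t_{\gamma_1}\otimes\dots\otimes t_{\gamma_n})\,E_f=E_{f\circ(\gamma_1\times\dots\times\gamma_n)^{-1}}.\tag{2}$$
Let $e\in H$ be an idempotent with image $I$, and let $d$ be the dimension of the representation $I$. Since $O$ is the regular representation, $\dim eH=d$.

We first find a normalised branch. The image of $e^{\otimes n}$ is $I^{\otimes n}\cong I$, so it contains a vector $v\neq0$ of $E$. Restrict $A^{\boxtimes n}$ to the $k$-th axis. Then $v$ lies in the fibre of the summand
$$I\otimes\dots\otimes A\otimes\dots\otimes I\cong A,$$
whose branches are the elements of $\Gamma$. So any $f$ with $v_f\neq0$ restricts to an element of $\Gamma$ on every axis. By (2), a translate of $f$ is a normalised branch.

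Let $E^\circ$ be the sum of the $E_f$ with $f$ normalised, and put $r=\dim E^\circ\geq1$. Let $E'$ be the sum of the $E_f$ for which $f$ restricts to the identity on the first axis. By Lemma 1.3.2,
$$E'=\mathrm{Hom}_{\mathbf C_{V,0}}\big(A,\;A\otimes O^{\otimes(n-1)}\big).$$
This is a module over $H'=\mathrm{id}\otimes H^{\otimes(n-1)}$. For $e'=\mathrm{id}\otimes e^{\otimes(n-1)}$ we have $e'E'=\mathrm{End}(A)=\mathbb C$.

By (2), the translates of $E^\circ$ under the basis elements of $H'$ lie in $E'$. They occupy disjoint sets of degrees, as one sees by restricting to the other axes. So $E'$ contains a free $H'$-module of rank $r$, and
$$1=\dim e'E'\ \geq\ r\cdot\dim e'H'=r\,d^{\,n-1}.$$
Thus $r=d=1$. ∎

Tensoring all families in the chart with the inverse of the one-dimensional representation $I$, we may assume that $\theta=1$ and that $I$ is trivial. Then $\gamma\mapsto t_\gamma$ is an action of $\Gamma$. There are maps $\iota:I\to O$ and $\varepsilon:O\to I$ with
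$$\varepsilon\iota=\mathrm{id},\qquad t_\gamma\iota=\iota,\qquad\iota\varepsilon=\frac1{|\Gamma|}\sum_\gamma t_\gamma.\tag{3}$$

Let $m$ be the normalised branch of $A\boxtimes A$. It is a submersion, so $\operatorname{Ind}m$ is simple, and it occurs exactly once in $A\boxtimes A$. Choose morphisms in $\mathbf C_{V^2,0}$
$$j:\operatorname{Ind}m\to A\boxtimes A,\qquad\mu:A\boxtimes A\to\operatorname{Ind}m,\qquad\mu j=\mathrm{id}.$$

**Lemma 2.1.2.**

1. *The germ $m$ is associative and $\Gamma$-equivariant, and $(j\otimes\mathrm{id})j=\lambda(\mathrm{id}\otimes j)j$ for some $\lambda\neq0$.*
2. *There is a smooth involution $s$ of $(V,0)$ with $m(x,s(x))=m(s(x),x)=0$.*
3. *$\mu(\mathrm{id}\otimes t_\gamma)j=\mu(t_\gamma\otimes\mathrm{id})j=0$ for $\gamma\ne1$.*
4. *The endomorphisms $\mu(\mathrm{id}\otimes\iota)$, $\mu(\iota\otimes\mathrm{id})$, $(\mathrm{id}\otimes\varepsilon)j$ and $(\varepsilon\otimes\mathrm{id})j$ of $O$ are non-zero scalars.*

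*Proof.* By (2), $\gamma^{-1}m(\gamma x,\gamma y)$ is a normalised branch, so it equals $m$. The maps $(j\otimes\mathrm{id})j$ and $(\mathrm{id}\otimes j)j$ embed $\operatorname{Ind}m(m(x,y),z)$ and $\operatorname{Ind}m(x,m(y,z))$ in $A^{\boxtimes3}$. Both branches are normalised, so the first claim follows from Proposition 2.1.1 with $n=3$.

The Implicit Function Theorem gives left and right inverses for $m$. They agree by associativity, which proves the second claim.

The map $\mu(\mathrm{id}\otimes t_\gamma)j$ is a morphism $\operatorname{Ind}m(x,\gamma^{-1}y)\to\operatorname{Ind}m$. Restriction to the axes shows that $m(x,\gamma^{-1}y)\notin\Gamma m$ for $\gamma\neq1$, so this morphism vanishes. The other half of the third claim is symmetric.

Each map in the last claim is an endomorphism of the simple germ $A$, obtained by restricting to an axis. So each is a scalar. By (3) and the third claim,
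$$\mu(\mathrm{id}\otimes\iota)\cdot(\mathrm{id}\otimes\varepsilon)j=\frac1{|\Gamma|}=\mu(\iota\otimes\mathrm{id})\cdot(\varepsilon\otimes\mathrm{id})j.\qquad∎$$

### 2.2 Duals near the Unit

**Proposition 2.2.1.** *Near $0$, the family $s^*A$ is both a left and a right dual of $A$. At $0$, the evaluation can be taken to be $\varepsilon\mu$.*

*Proof.* Pull back $j$ along $x\mapsto(x,s(x))$, and $\mu$ along $x\mapsto(s(x),x)$. In both cases $\operatorname{Ind}m$ pulls back to the constant family $O$. We obtain morphisms in $\mathbf C_{V,0}$
$$j\iota:I\to A\otimes s^*A,\qquad\varepsilon\mu:s^*A\otimes A\to I.$$
Their zig-zag $\zeta=(\mathrm{id}\otimes\varepsilon\mu)(j\iota\otimes\mathrm{id})$ is an endomorphism of $A$, hence a scalar. By (3),
$$\zeta\cdot(\varepsilon\otimes\mathrm{id})j=\frac1{|\Gamma|}\sum_\gamma(\mathrm{id}\otimes\varepsilon)F_\gamma,\qquad F_\gamma=(\mathrm{id}\otimes\mu)(j\otimes\mathrm{id})(t_\gamma\otimes\mathrm{id})j.$$

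We now regard $F_\gamma$ as a morphism of germs in three variables:
$$F_\gamma:\operatorname{Ind}m\big(\gamma^{-1}m(x,y),z\big)\longrightarrow(\mathrm{id}\times m)^*(A\boxtimes A).$$
Every branch of the target has the form $g(x,m(y,z))$, so its restrictions to the second and third axes agree. For $m(\gamma^{-1}m(x,y),z)$, these restrictions are $\gamma^{-1}$ and the identity. Hence $F_\gamma=0$ for $\gamma\neq1$.

By Lemma 2.1.2, $F_1=\lambda(\mathrm{id}\otimes\mu)(\mathrm{id}\otimes j)j=\lambda j$. Therefore
$$\zeta\cdot(\varepsilon\otimes\mathrm{id})j=\frac\lambda{|\Gamma|}(\mathrm{id}\otimes\varepsilon)j\neq0.$$

Extend $j\iota$ and $\varepsilon\mu$ to morphisms of families. Their zig-zag is invertible near $0$, so by Lemma 1.1.1 a summand of $s^*A$ is a left dual of $A$. Since $s^*A$ is simple, this summand is all of $s^*A$. Pulling back along $s$ shows that $A$ is also a left dual of $s^*A$. ∎

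For effective orbifusion categories, the next two facts appear in [Wei22, §§4.1–4.2]. Proposition 2.2.1 lets us adapt the arguments given there.

**Lemma 2.2.2.** *If $X\in\mathbf C$ is dualisable, all branches at $0$ of $X\otimes A$ and of $A\otimes X$ are immersions.*

*Proof.* Let $Q\subset X\otimes A$ be a simple summand with branch $q$, so that $Q\subset q^*B$ for a tautological family $B$. Adjunction gives a non-zero map $X^\vee\otimes Q\to A$ in $\mathbf C_{V,0}$. Hence $A\subset q^*(X^\vee\otimes B)$. So $r\circ q=\mathrm{id}$ for some branch $r$ of $X^\vee\otimes B$, and $q$ is an immersion. The other case is symmetric. ∎

**Corollary 2.2.3.** $O\otimes O\cong O^{\oplus|\Gamma|}$.

*Proof.* Let $Z$ be a simple summand of $O$ or of $O\otimes O$. It is dualisable by Proposition 2.2.1. By Lemma 2.2.2, the branches of $Z\otimes A$ in the chart of $I$ are local diffeomorphisms. The summand of $Z\otimes A$ in this chart is thus a sum of germs $\operatorname{Ind}q$, and its value at $0$ is a multiple of $O$. It follows that
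$$\dim\mathrm{Hom}(Z\otimes O,O)=|\Gamma|\dim\mathrm{Hom}(Z\otimes O,I).$$
Since $O^\vee\cong O$, this says that $\dim\mathrm{Hom}(Z,O\otimes O)=|\Gamma|\dim\mathrm{Hom}(Z,O)$. ∎

## 3 Smooth Dualisability

In this section we prove Theorems A and B.

Let $A_k$ be the tautological family of the chart centred at $I_k$. We shrink its ball so that $A_k$ is dualisable. Call a germ *near the unit* if only these charts occur in its local decomposition. Such a germ is a summand of a finite sum of pullbacks of the $A_k$, so it is dualisable.

By the local decomposition, every germ splits as $P\oplus P'$, where $P$ is near the unit and no member of $P'$ close to the base point contains any $I_k$.

### 3.1 Openness

**Proposition 3.1.1.** *Let $S$ be a simple germ at $u$, and let $T$ be a family that is left dualisable near $u$. If $\mathrm{Hom}_{\mathbf C}(T(u),S(u))\neq0$, then $S\subset P\otimes T$ for some germ $P$ near the unit. In particular, $S$ is left dualisable near $u$.*

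*Proof.* Split $S\otimes T^\vee=P\oplus P'$ as above, and consider the morphism of families
$$\varphi:P\otimes T\longrightarrow S\otimes T^\vee\otimes T\xrightarrow{\ \mathrm{id}\otimes\mathrm{ev}\ }S.$$
Let $g:T(u)\to S(u)$ be non-zero. The map $(g\otimes\mathrm{id})\,\mathrm{coev}:\mathbf 1\to S(u)\otimes T(u)^\vee$ factors through a map $g':\mathbf 1\to P(u)$. The snake equation gives $\varphi(u)(g'\otimes\mathrm{id})=g$.

So $\varphi(u)$ is a non-zero morphism to a simple object of the semisimple category $\mathbf C_{U,u}$, and it splits. ∎

**Theorem 3.1.2.** *Let $S$ be a $U$-family. The set $U'$ of points $u$ at which $S(u)$ has a left dual is open, and $S|_{U'}$ has a left dual in $\mathbf C^{U'}$.*

*Proof.* Let $u\in U'$. Apply Proposition 3.1.1 to each simple summand of the germ of $S$, with $T$ the constant family $S(u)$. This shows that $S$ is left dualisable near $u$, so $U'$ is open.

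Any two left duals are related by a unique isomorphism compatible with the duality maps. On overlaps, these isomorphisms satisfy the cocycle condition by uniqueness. The local duals and their duality maps therefore glue over $U'$. ∎

### 3.2 Limits of Dualisable Objects

**Theorem 3.2.1.** *Let $S$ be a $U$-family and let $u_n\to u$. Suppose every $S(u_n)$ has a left dual. Then $S(u)$ has a left dual if and only if the objects $S(u_n)^\vee$ are all supported in one compact subset of $|\mathcal M|$.*

*Proof.* If $S(u)$ has a left dual, the duals form a family near $u$ by Theorem 3.1.2. This gives the compactness.

For the converse, we may assume that $S$ is simple at $u$ and that all $S(u_n)$ are non-zero. Choose simple summands $Y_n\subset S(u_n)^\vee$. After passing to a subsequence, their supports converge, and there is a single tautological family $B$ with $Y_n\subset B(w_n)$ and $w_n\to0$.

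The object $Y_n$ has a right dual, and $B$ is simple at $w_n$. By the mirror image of Proposition 3.1.1, $B(w_n)$ has a right dual. In other words, $B(w_n)=X_n^\vee$ for a left dualisable object $X_n$.

We have $\mathrm{Hom}(\mathbf 1,S(u_n)\otimes Y_n)\cong\mathrm{Hom}(S(u_n)^\vee,Y_n)\neq0$. So $S\boxtimes B$ has members containing some $I_k$ at points arbitrarily close to $(u,0)$. Its germ at $(u,0)$ must then have a non-zero summand near the unit. Restricting to $\{u\}\times V$, where $V$ is the ball of $B$, we obtain a non-zero summand $P\subset S(u)\otimes B$ near the unit.

For large $n$, the object $P(w_n)$ is non-zero and dualisable, and
$$\mathrm{Hom}\big(P(w_n)\otimes X_n,\,S(u)\big)\cong\mathrm{Hom}\big(P(w_n),\,S(u)\otimes B(w_n)\big)\neq0.$$
Now apply Proposition 3.1.1 with $T$ the constant family $P(w_n)\otimes X_n$. ∎

### 3.3 The Compact Case

Let $\Sigma$ be the class of objects obtained from the members of the families $A_k$ by taking tensor products, finite sums and summands. Write $X\prec Y$ if $X\subset P\otimes Y$ for some $P\in\Sigma$. This relation is transitive.

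**Lemma 3.3.1.** *If $S$ is a left dualisable family over a connected manifold $U$, then $S(u')\prec S(u'')$ for all $u',u''\in U$.*

*Proof.* Work on $U\times U$ near a point $(u,u)$. Apply Proposition 3.1.1 to $T=p_2^*S$ and to each simple summand of $p_1^*S$. This proves the claim for all $u',u''$ close to $u$. The general case follows by transitivity and connectedness. ∎

**Theorem 3.3.2.** *Suppose the components of $\mathcal M$ that meet $\operatorname{supp}\mathbf 1$ are compact. Let $S$ be a family over a connected manifold $U$. If one member $S(u_0)$ has a left dual, then $S$ has a left dual.*

*Proof.* Let $M_0\subseteq|\mathcal M|$ be the union of these components. It is compact.

We first claim that $P^\vee$ is supported in $M_0$ for every $P\in\Sigma$. The left dual of $A_{k_1}\boxtimes\dots\boxtimes A_{k_r}$ is a family over a connected base. Its member at $0$ is $A_{k_r}(0)\otimes\dots\otimes A_{k_1}(0)$, which is supported in $\operatorname{supp}\mathbf 1$ by Corollary 2.2.3. The summand of this family supported outside $M_0$ is zero at one point, and hence zero. This proves the claim.

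Let $J$ be the component containing $u_0$ of the open set where $S$ is left dualisable. Suppose $u_n\in J$ converge to $u\in U$. By Lemma 3.3.1, $S(u_n)\subset P_n\otimes S(u_0)$ with $P_n\in\Sigma$. Hence
$$S(u_n)^\vee\subset S(u_0)^\vee\otimes P_n^\vee.$$

Every simple object supported in $M_0$ is a summand of some $B(v)$, where $B$ belongs to a fixed finite list of tautological families and $v$ to a fixed compact subset of its ball. The corresponding objects $S(u_0)^\vee\otimes B(v)$ are supported in one compact set. By the claim, so are the $S(u_n)^\vee$.

Theorem 3.2.1 now shows that $S(u)$ has a left dual. So $J$ is closed in $U$, and $J=U$. Theorem 3.1.2 completes the proof. ∎

**Corollary 3.3.3.** *Suppose $\mathcal M$ is compact and effective. If one non-zero object supported in a component of $\mathcal M$ has a left dual, then all objects supported in that component do. If $\mathcal M$ is also connected, then $\underline{\mathbf C}$ is orbifusion.*

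*Proof.* As $\mathcal M$ is effective, each point is the centre of a single chart. Every simple object supported near that point is a summand of a member of its tautological family $B$. If one of these simple objects has a left dual, then so does a member of $B$, by Proposition 3.1.1. By Theorem 3.3.2, all members then do. The first claim follows by connectedness of the component.

Now let $\mathcal M$ be connected. The unit is dualisable, so all objects are. For each tautological family $B$, exactly one summand $I_k\otimes B\otimes I_l$ is non-zero, because $B$ is simple at $0$ and its base is connected. The pair $(k,l)$ is thus locally constant on $\mathcal M$, and hence constant. At the support of $I_k$ it equals $(k,k)$, so $\mathbf 1$ is simple. ∎

**Example 3.3.4.** A smooth monoid $Q$ gives a manifold tensor category $\mathbf{Vec}[Q]$ with $\operatorname{Ind}f\otimes\operatorname{Ind}g=\operatorname{Ind}(fg)$. The simple object at $q$ has a left dual exactly when $q$ is invertible. This shows that all three hypotheses in Theorem B(3) are needed.

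* The monoid $(\mathbb R,\cdot)$ is connected but not compact. The dualisable locus is $\mathbb R\setminus\{0\}$, and the duals leave every compact set as $q\to0$.
* The multiplicative monoid $\{0,1\}$ is compact but not connected, and the object at $0$ has no dual.
* The orbifold $[*/(\mathbb Z/2)]$ is compact and connected but not effective. Its stack of skyscraper sheaves is that of two points, so it also carries the tensor structure $\mathbf{Vec}[\{0,1\}]$.

## 4 Structure of Orbifusion Categories

In this section we prove Theorem C. We assume that $\underline{\mathbf C}$ is orbifusion, and use the notation of Section 2 with $I=\mathbf 1$. We abbreviate $xy=m(x,y)$ and $x^{-1}=s(x)$, and take all points of $V$ close to $0$.

### 4.1 The Algebra at the Unit

Extend $\mu$ to a morphism of families $\mu_{x,y}:A(x)\otimes A(y)\to A(xy)$. By Lemma 2.1.2, the map
$$\big(\mu(\mathrm{id}\otimes t_\gamma)\big)_\gamma:A\boxtimes A\longrightarrow\bigoplus_{\gamma\in\Gamma}\operatorname{Ind}m(x,\gamma y)\tag{4}$$
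is split surjective at $0$. By Corollary 2.2.3, it is an isomorphism near $0$.

**Lemma 4.1.1.** *After multiplying $\mu$ by a non-vanishing function, we have $\mu_{x,0}(\mathrm{id}\otimes\iota)=\mathrm{id}$ and $\mu_{0,y}(\iota\otimes\mathrm{id})=\mathrm{id}$. Moreover,*
$$\mu_{xy,z}(\mu_{x,y}\otimes\mathrm{id})=\mu_{x,yz}(\mathrm{id}\otimes\mu_{y,z})$$
*whenever one of $x,y,z$ is $0$.*

*Proof.* A morphism of families $\operatorname{Ind}f\to\operatorname{Ind}g$ sends $\delta_1$ to $\sum_\gamma\varphi_\gamma\delta_\gamma$, where $\varphi_\gamma$ vanishes wherever $f\neq\gamma g$. If $f$ and $\gamma g$ have different derivatives at $0$, they differ on a dense set near $0$, so $\varphi_\gamma=0$ there.

In particular, endomorphisms of $A$ are functions. Put $\alpha(x)=\mu_{x,0}(\mathrm{id}\otimes\iota)$ and $\beta(y)=\mu_{0,y}(\iota\otimes\mathrm{id})$. These functions do not vanish, by Lemma 2.1.2. Computing $\mu(\iota\otimes\iota)$ in two ways gives $\alpha(0)=\beta(0)$. Multiplying $\mu$ by $\alpha(0)/(\alpha(x)\beta(y))$ yields the unit equations.

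By (4), $A^{\boxtimes3}$ is the sum of the families $\operatorname{Ind}m(m(x,\gamma y),\gamma'z)$ over $\gamma,\gamma'\in\Gamma$. The derivatives of these maps at $0$ are $x+\gamma y+\gamma'z$. So the morphisms $A^{\boxtimes3}\to\operatorname{Ind}(xyz)$ form a free module of rank one over the germs of functions. Both sides of the associativity equation are non-zero at $0$, so they differ by a function $\omega(x,y,z)$. Setting one variable to $0$ and precomposing with $\iota$ in that place gives $\omega=1$ there. ∎

Thus $O$ is an algebra with unit $\iota$, and $A$ is a family of $O$-bimodules. Each $t_\gamma$ is an algebra automorphism of $O$. Indeed, by equivariance of $m$, the map $t_\gamma^{-1}\mu(t_\gamma\otimes t_\gamma)$ is a morphism $A\boxtimes A\to\operatorname{Ind}m$ in $\mathbf C_{V^2,0}$. It is therefore a multiple of $\mu$, and precomposing with $\iota\otimes\iota$ shows that it equals $\mu$.

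Let $O_\gamma$ be the bimodule $O$ with right action twisted by $t_\gamma$. Restricting (4) gives
$$O\otimes A\cong\bigoplus_\gamma\gamma^*A\ \text{ as left modules},\qquad O\otimes O\cong\bigoplus_\gamma O_\gamma\ \text{ as bimodules}.\tag{5}$$
The component $\gamma=1$ of the second isomorphism is the multiplication, so $O$ is separable. The pairing $\varepsilon\mu$ is non-degenerate by Proposition 2.2.1, so $O$ is Frobenius.

Let $\underline{\mathbf D}$ be the stack of $O$-bimodules in $\underline{\mathbf C}$. We recall the standard consequences of $O$ being a separable Frobenius algebra (see [Müg03] and [EGNO15, §7.8]).

* The product $\otimes_O$ is the image of an idempotent. So it exists and commutes with pullback, and $\underline{\mathbf D}$ is a tensor stack.
* Every family $S$ of bimodules is a summand of the free bimodule $O\otimes S\otimes O$. Hence $\mathbf D=\underline{\mathbf D}(*)$ is semisimple.
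* The free bimodule on $X\in\mathbf C$ has as duals the free bimodules on the duals of $X$. Hence all objects of $\mathbf D$ are dualisable.

The left-module endomorphisms of $O$ form the space $\mathrm{Hom}(\mathbf 1,O)=\mathbb C$, so the unit of $\mathbf D$ is simple. Finally, by Lemma 4.1.1, $\mu$ induces a morphism of families of bimodules
$$A(x)\otimes_OA(y)\longrightarrow A(xy).\tag{6}$$
It is invertible at $(0,0)$, and hence nearby. In particular, each $A(x)$ is an invertible bimodule.

### 4.2 The Manifold of Simple Bimodules

For a simple $Z\in\mathbf D$, put $B_Z=A\otimes_OZ$. This is a family of simple bimodules.

**Lemma 4.2.1.**

1. *If $Z,Z'\in\mathbf D$ are simple, then $B_Z(a)\not\cong Z'$ for all sufficiently small $a\neq0$.*
2. *Every germ at $u$ of a family of bimodules is a finite direct sum of germs $f^*B_Z$ with $f(u)=0$.*

*Proof.* The object underlying $B_Z(a)$ is a non-zero summand of $A(a)\otimes Z$. By Lemma 2.2.2, each branch of $A\otimes Z$ sends a small $a\neq0$ to a point close to, but different from, the centre of its chart. So $A(a)\otimes Z$ has no support in the finite set $\operatorname{supp}Z'$. This proves the first claim.

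Let $S$ be a germ of bimodules, and let $X\in\mathbf C$ be the object underlying $S(u)$. By Proposition 3.1.1, the germ underlying $S$ is a summand of a finite sum of pullbacks of $A\otimes X$. So $S\subset O\otimes S\otimes O$ is a summand of a finite sum of pullbacks of
$$O\otimes A\otimes X\otimes O\ \cong\ \bigoplus_\gamma\gamma^*A\otimes_O(O\otimes X\otimes O),$$
where we used (5). Decomposing $O\otimes X\otimes O$ into simple bimodules, we see that $S$ is a summand of a finite sum of germs $f^*B_Z$.

An endomorphism of $f^*B_Z$ is a scalar at every point. Its germs of endomorphisms therefore form the local ring of germs of functions. The second claim now follows from the Krull–Schmidt theorem. ∎

**Proposition 4.2.2.** *$\underline{\mathbf D}$ is a manifusion category.*

*Proof.* It remains to identify the underlying linear stack. Let $N$ be the set of isomorphism classes of simple bimodules, and put $b_Z(v)=[B_Z(v)]\in N$.

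*The manifold.* If $b_Z(v)=b_{Z'}(w)$, then $B_Z(w^{-1}v)\cong Z'$ by (6). For $v,w$ small enough, depending on $Z$ and $Z'$, Lemma 4.2.1 forces $v=w$ and $Z\cong Z'$. So $b_Z$ is injective on a small ball $V_Z$, and distinct points of $N$ lie in disjoint images of such balls.

If $b_Z(v)=b_{Z'}(w)$ with $v\in V_Z$ and $w\in V_{Z'}$, then (6) gives $b_Z(av)=b_{Z'}(aw)$ for all small $a$. So overlaps are open, and the transition maps $av\mapsto aw$ are smooth. Thus the $b_Z$ make $N$ a Hausdorff manifold. By Lemma 4.2.1, every family of simple bimodules defines a smooth map to $N$.

To check paracompactness, fix a small compact neighbourhood $Q=Q^{-1}$ of $0$. For each $Z$, the classes of the bimodules $A(a_1)\otimes_O\dots\otimes_OA(a_r)\otimes_OZ$, with $r\geq0$ and $a_i\in Q$, form an open $\sigma$-compact set. These sets partition $N$.

*The gerbe.* Families of simple bimodules and their isomorphisms form a stack $\mathcal H$ over $N$. It has the local sections $B_Z$. Two families with the same map to $N$ are locally isomorphic by Lemma 4.2.1, and their automorphisms are the non-vanishing functions. So $\mathcal H$ is a $\mathbb C^\times$-gerbe.

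*The equivalence.* An object of $\mathcal H(U)$ is a map $f:U\to N$ together with a trivialisation of $f^*\mathcal H$. It thus determines a rank one family in $\mathbf{Sky}^{\mathcal H}_N$ [Wei22, §2.4]. Over $V_Z$, this assignment sends $f^*B_Z$ to $\operatorname{Ind}f$. Both $\underline{\mathbf D}$ and $\mathbf{Sky}^{\mathcal H}_N$ are locally generated by these objects under direct sums, so it suffices to compare morphisms between them.

For $f,g:U\to V_Z$, the morphisms $\operatorname{Ind}f\to\operatorname{Ind}g$ are the smooth functions vanishing wherever $f\neq g$. A morphism $f^*B_Z\to g^*B_Z$ is zero where $f\neq g$ and a scalar where $f=g$. Near a point with $f=g$, trivialise the vector bundle underlying $B_Z$. The morphism then becomes $\varphi\cdot\mathrm{id}$ for a smooth function $\varphi$ vanishing wherever $f\ne g$. Every such $\varphi$ occurs, since linearity over $\Lambda$ and over $O$ is checked pointwise.

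These identifications respect composition and changes of chart, as one again checks pointwise. Hence $\underline{\mathbf D}\simeq\mathbf{Sky}^{\mathcal H}_N$. ∎

### 4.3 The Morita Equivalence

**Theorem 4.3.1.** *The assignment $\gamma\mapsto O_\gamma$ is a fully faithful monoidal functor $\mathbf{Vec}[\Gamma]\to\mathbf D$. The tensor stack of $\mathbb C[\Gamma]$-bimodules in $\underline{\mathbf D}$ is equivalent to $\underline{\mathbf C}$.*

*Proof.* The maps $\mu(\mathrm{id}\otimes t_\gamma)$ induce associative isomorphisms $O_\gamma\otimes_OO_{\gamma'}\cong O_{\gamma\gamma'}$. An isomorphism $O_\gamma\cong O_{\gamma'}$ is left $O$-linear and hence a scalar, which forces $t_\gamma=t_{\gamma'}$. So the $O_\gamma$ are simple and pairwise non-isomorphic. This proves the first claim.

The image of $\mathbb C[\Gamma]$ is the crossed product $R=O\rtimes\Gamma=\bigoplus_\gamma O_\gamma$. Since $R$ contains $O$ as a subalgebra, $R$-bimodules in $\underline{\mathbf D}$ are the same as $R$-bimodules in $\underline{\mathbf C}$, with the same tensor product.

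The action of $R$ on $O$ gives an algebra map $R\to O\otimes O^\vee$. It is $O$-bilinear, and it is non-zero on each $O_\gamma$ because $t_\gamma\ne0$. As the $O_\gamma$ are simple and pairwise non-isomorphic, it is injective. Both sides are isomorphic to $O^{\oplus|\Gamma|}$ in $\mathbf C$, so it is an isomorphism.

The evaluation $O^\vee\otimes O\to\mathbf 1$ is non-zero and hence split surjective. It therefore induces an isomorphism $O^\vee\otimes_RO\cong\mathbf 1$. So $O$ and $O^\vee$ form a Morita equivalence between $R$ and $\mathbf 1$. The required equivalence of tensor stacks is $S\mapsto O\otimes S\otimes O^\vee$. ∎

**Corollary 4.3.2.** *Let $\underline{\mathbf C}$ be any orbifold tensor category over a compact connected effective orbifold. Then Theorem 4.3.1 applies, all simple objects of $\mathbf D$ are invertible, and $N$ is a compact Lie group.*

*Proof.* The category is orbifusion by Corollary 3.3.3. Let $X\subset B(v)$ and $X'\subset B(v')$ be simple objects in a common chart. By Lemma 3.3.1 and Proposition 3.1.1,
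$$X\prec B(v)\prec B(v')\prec X'.$$
By connectedness, $X\prec\mathbf 1$ for every simple $X$. Thus every object of $\mathbf C$ lies in $\Sigma$.

Each simple bimodule is therefore a summand of some $O\otimes A(a_1)\otimes\dots\otimes A(a_r)\otimes O$. Replace each $\otimes$ in this expression by $\otimes_O(O\otimes O)\otimes_O$. By (5) and (6), the result is a direct sum of invertible bimodules. So $N$ is a group.

Its multiplication is smooth, because $B_Z(v)\otimes_OB_{Z'}(w)$ is a family of simple bimodules. Hence $N$ is a Lie group. Finally, every simple bimodule is a summand of some $O\otimes B(v)\otimes O$, with $B$ in a fixed finite list and $v$ in a fixed compact set. So $N$ is compact. ∎

**Remark 4.3.3.** In Corollary 4.3.2, the gerbe $\mathcal H$ is a central extension of $N$ by $[*/\mathbb C^\times]$ in the sense of [SP11], and $\underline{\mathbf D}$ is its linearisation $\mathbf{Vec}^\omega[N]$ from [Wei22, §3.2]. Tensor structures over compact connected effective orbifolds are thus smooth analogues of group-theoretical fusion categories [EGNO15, §9.7]. For example, the unitary representations of the infinite dihedral group arise from a reflection subgroup $\Gamma=\mathbb Z/2$ of $N=\mathrm O(2)$.
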